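\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[A Short Proof of the Averaging Theorem]
{A Short Proof of the Averaging Theorem for Unipotent Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 14L30; Secondary: 18G30, 20G15.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\bsym}[1]{\boldsymbol{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\wav}{\operatorname{wav}}
\newcommand{\D}[1]{\boldsymbol{\Delta}^{#1}_{\K}}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Yekutieli's theorem on weighted
averages of sections of a torsor under a unipotent group. The average is
defined as the unique solution of the center of mass equation, and all
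its properties are read off from this equation. No Lie theory is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We work over a field $\K$ of characteristic $0$. For $q \geq 0$ consider
the algebraic simplex
\[ \D{q} := \opn{Spec} \K[t_0, \ldots, t_q] / (t_0 + \cdots + t_q - 1) . \]
The purpose of this note is to give a simple proof of the following
result of Yekutieli \cite[Theorems 0.1 and 1.11]{Ye}.

\begin{thm} \label{thm0}
Consider a unipotent algebraic group $G$ over $\K$, a $G$-torsor $Z$ over
a $\K$-scheme $X$, and an $X$-scheme $Y$. To every sequence
$\bsym{f} = (f_0, \ldots, f_q)$ of $X$-morphisms $Y \to Z$ one can assign
an $X$-morphism
\[ \wav_G(\bsym{f}) : \D{q} \times Y \to Z , \]
in a way that is symmetric, simplicial and functorial in $(G, X, Y, Z)$,
and such that $\wav_G(f_0) = f_0$ when $q = 0$.
\end{thm}

The first two properties say that any reindexing of $\bsym{f}$ corresponds
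to composition with the associated linear map of simplices. The third
allows a change of all four items of data, including a homomorphism of
groups that varies over $X$. The schemes $X$ and $Y$ are arbitrary. The
precise statement is Theorem \ref{thm2}.

Here is the construction. For points $z, z'$ in the same fiber of $Z$, let
$z'/z$ be the element of $G$ that moves $z$ to $z'$. We take
$\wav_G(\bsym{f})$ to be the unique solution $z$ of
\begin{equation} \label{eqn0}
\sum_{j=0}^q t_j \log (f_j / z) = 0 .
\end{equation}
Once $G$ is written as a group of triangular matrices, two observations
suffice. First, the logarithms of the elements of a closed subgroup form a
module, because a polynomial with infinitely many rational roots is zero
(Lemma \ref{lem1}). Second, equation (\ref{eqn0}) is the fixed point
equation of a self-map of this module, some iterate of which is constant
(Lemma \ref{lem3}). Functoriality is the first observation applied to the
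graph of a homomorphism. The symmetric and simplicial properties amount to
regrouping the sum.

The proof in \cite{Ye} repeatedly modifies the whole sequence $\bsym{f}$
until its terms coincide. It uses the exponential isomorphism between $G$
and its Lie algebra, the Campbell-Baker-Hausdorff formula, separate
computations for faces and degeneracies, and an induction through
subtorsors and quotient torsors along a normal series of $G$. None of
these is needed here. The only result we quote is that $G$ embeds in a
group of unitriangular matrices, which is often taken as the definition of
unipotence.

Equation (\ref{eqn0}) is not new. It defines the center of mass of Grove
and Karcher \cite{GK}, and Buser and Karcher \cite[8.1.4 and 8.1.8]{BK}
treated it in simply connected nilpotent Lie groups. Pennec and Arsigny
\cite{PA} studied it by fixed point iteration, and in groups of real
triangular matrices. Clausel et al.\ \cite[Theorem 10]{CD} solved it
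recursively in free nilpotent Lie groups, using the
Campbell-Baker-Hausdorff formula and a Lyndon basis. Am\'endola and
Schmitz \cite[Section 4]{AS} carried out the recursion in the ambient
associative algebra, relying on \cite{CD} for existence inside the group.
The cancellation behind Lemma \ref{lem3} is the same as in these
recursions. A symmetric mean with equal weights was also constructed, by a
limit process, in \cite{LS}.

These works take Lie theory as given, and do not deal with torsors over
schemes. What we add is that (\ref{eqn0}) yields all of Theorem
\ref{thm0}, and that the single Lemma \ref{lem1} replaces the Lie theory:
over any base, it both keeps the solution inside $G$ and makes it
functorial. Over a field that lemma is classical. Its proof below is a
polynomial version of the product formula argument in the closed subgroup
theorem of von Neumann and Cartan, and the passage to the graph is
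borrowed from the same subject.

\section{Unipotent Matrices}
\label{sec1}

In this section $R$ is any commutative $\Q$-algebra. Let $N$ be the set of
strictly upper triangular $n \times n$ matrices over $R$, and let $N^k$ be
the $R$-span of the products of $k$ elements of $N$. Thus $N^n = 0$, and
$\U_n(R) := 1 + N$ is a group. The finite sums
\[ e^x = \sum_{k \geq 0} \frac{x^k}{k!} , \qquad
\log(1 + x) = \sum_{k \geq 1} (-1)^{k-1} \frac{x^k}{k} \]
define mutually inverse bijections between $N$ and $\U_n(R)$. They commute
with ring homomorphisms $R \to R'$, and with forming block diagonal
matrices.

We call a subgroup $H \subset \U_n(R)$ {\em closed} if it is the set of
common zeros in $\U_n(R)$ of some polynomials in the matrix entries, with
coefficients in $R$.

\begin{lem} \label{lem1}
If $H \subset \U_n(R)$ is a closed subgroup, then $L := \log H$ is an
$R$-submodule of $N$.
\end{lem}

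\begin{proof}
Let $P(s)$ be a polynomial in one variable with coefficients in $N$. Then:
\begin{itemize}
\item[($*$)] If $P(r) \in L$ for infinitely many $r \in \Q$, then
$P(r) \in L$ for all $r \in R$.
\end{itemize}
Indeed, for each defining polynomial $F$ of $H$, the polynomial
$F(e^{P(s)}) \in R[s]$ has infinitely many rational roots. It is therefore
zero, since a Vandermonde matrix of distinct rational numbers is
invertible over $\Q$.

Clearly $0 \in L$. Let $x, y \in L$. Since $e^{mx} = (e^x)^m \in H$ for
all $m \in \mathbb{N}$, ($*$) applied to $sx$ shows that $L$ is stable
under multiplication by $R$. Next, expanding the series gives
\[ \log(e^{sx} e^{sy}) = s P(s) \]
for a polynomial $P$ with $P(0) = x + y$. For every nonzero $r \in \Q$ we
have $e^{rx} e^{ry} \in H$, so $r P(r) \in L$, and so $P(r) \in L$. By
($*$) we get $x + y = P(0) \in L$.
\end{proof}

\begin{lem} \label{lem2}
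Let $H \subset \U_n(R)$ be a closed subgroup, and let
$\phi : H \to \U_{n'}(R)$ be a group homomorphism given by polynomials
over $R$ in the matrix entries. Then the map
$\log g \mapsto \log \phi(g)$ is $R$-linear on $\log H$.
\end{lem}

\begin{proof}
The block matrices $\opn{diag}(g, \phi(g))$, for $g \in H$, form a closed
subgroup of $\U_{n + n'}(R)$. By Lemma \ref{lem1} their logarithms
$\opn{diag}(\log g, \log \phi(g))$ form an $R$-module. A map whose graph
is a submodule is linear.
\end{proof}

\begin{lem} \label{lem3}
Let $H \subset \U_n(R)$ be a closed subgroup, let
$g_0, \ldots, g_q \in H$, and let $w_0, \ldots, w_q \in R$ have sum $1$.
There is exactly one $g \in H$ such that
\[ \sum_{j=0}^q w_j \log(g_j g^{-1}) = 0 . \]
\end{lem}

\begin{proof}
Put $L := \log H$ and $a_j := \log g_j$. By Lemma \ref{lem1} the formula
\[ T(x) := x + \sum_j w_j \log(e^{a_j} e^{-x}) \]
defines a map $T : L \to L$, and $g = e^x$ is a solution if and only if
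$T(x) = x$.

Expand the series. The linear part of $\log(e^{a_j} e^{-x})$ is $a_j - x$.
Since $\sum w_j = 1$, the linear term in $x$ cancels in $T(x)$. So $T(x)$
is $\sum w_j a_j$ plus a fixed $R$-linear combination of words of length
at least $2$ in $x, a_0, \ldots, a_q$. Changing one factor of such a word
by an element of $N^k$ changes the word by an element of $N^{k+1}$. Hence
\[ x - y \in N^k \quad \Longrightarrow \quad T(x) - T(y) \in N^{k+1} . \]
As $N^n = 0$, the iterate $T^{n-1}$ is constant, with value $c$ say. Then
$T(c) = T^{n-1}(T(0)) = c$, and any fixed point $x$ equals
$T^{n-1}(x) = c$.
\end{proof}

\section{The Averaging Process}
\label{sec2}

A unipotent algebraic group $G$ over $\K$ is isomorphic to a closed
subgroup scheme of the group of upper unitriangular $n \times n$ matrices,
for some $n$; see \cite[Section 8.3]{Wa}. Fix such an embedding for each
$G$. If $S$ is a $\K$-scheme and $R := \Gamma(S, \mathcal{O}_S)$, then
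$G(S) = G(R)$ because $G$ is affine, and this is a closed subgroup of
$\U_n(R)$.

Let $Z$ be a $G$-torsor over $X$, so that $(g, z) \mapsto (g \cdot z, z)$
is an isomorphism $G \times Z \to Z \times_X Z$. Given an $X$-scheme $S$
and $z, z' \in \opn{Hom}_X(S, Z)$, there is then a unique element
$z'/z \in G(S)$ with $z' = (z'/z) \cdot z$. The matrix $\log(z'/z)$ is
compatible with pullback along $X$-morphisms $S' \to S$.

Write $[q] := \{ 0, \ldots, q \}$. Any function $\alpha : [p] \to [q]$
determines a linear morphism $\bar{\alpha} : \D{p} \to \D{q}$, sending the
vertex $i$ to the vertex $\alpha(i)$. It pulls the coordinate $t_j$ back
to $\sum_{\alpha(i) = j} t_i$.

\begin{thm} \label{thm2}
For all $(G, X, Y, Z)$ as in Theorem \textup{\ref{thm0}} and all
$q \geq 0$ there are functions
\[ \wav_G : \opn{Hom}_X(Y, Z)^{q+1} \to
\opn{Hom}_X(\D{q} \times Y, Z) \]
such that the following hold for every $\bsym{f} = (f_0, \ldots, f_q)$.
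\begin{enumerate}
\item Symmetric: if $p = q$ and $\alpha$ is a permutation of $[q]$, then
\begin{equation} \label{eqn2}
\wav_G(\bsym{f}) \circ (\bar{\alpha} \times \bsym{1}_Y) =
\wav_G(f_{\alpha(0)}, \ldots, f_{\alpha(p)}) .
\end{equation}
\item Simplicial: formula \textup{(\ref{eqn2})} holds for every order
preserving function $\alpha : [p] \to [q]$.
\item Functorial: let $(G', X', Y', Z')$ be a second quadruple, and let
$X \to X'$ be a morphism. Let $\phi : G \times X \to G' \times X'$ be a
morphism of group schemes lying over it, let $h : Z \to Z'$ be a
$\phi$-equivariant $X'$-morphism, and let $e : Y' \to Y$ be an
$X'$-morphism. Then
\[ h \circ \wav_G(\bsym{f}) \circ (\bsym{1} \times e) =
\wav_{G'}(h \circ f_0 \circ e, \ldots, h \circ f_q \circ e) . \]
\item For $q = 0$ one has $\wav_G(f_0) = f_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $S := \D{q} \times Y$, and regard the $f_j$ as morphisms $S \to Z$.
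Every $X$-morphism $z : S \to Z$ is $g \cdot f_0$ for a unique
$g \in G(S)$, and then $f_j / z = (f_j / f_0) \, g^{-1}$. So Lemma
\ref{lem3}, with $H = G(S)$, $g_j = f_j / f_0$ and $w_j = t_j$, says that
exactly one $z$ satisfies
\begin{equation} \label{eqn3}
\sum_{j=0}^q t_j \log(f_j / z) = 0 .
\end{equation}
Define $\wav_G(\bsym{f}) := z$. To verify each property it is enough to
show that its left side solves the equation defining its right side.

\medskip \noindent
(1) and (2). Let $\alpha : [p] \to [q]$ be any function, and put
$z' := z \circ (\bar{\alpha} \times \bsym{1}_Y)$. Pulling back
(\ref{eqn3}) gives
\[ 0 = \sum_{j=0}^q \Big( \sum_{\alpha(i) = j} t_i \Big) \log(f_j / z')
= \sum_{i=0}^p t_i \log(f_{\alpha(i)} / z') , \]
as required.

\medskip \noindent
(3). Let $V = \opn{Spec} R$ be an affine open subset of $S$. Base change
of $\phi$ along $V \to X$ gives a homomorphism
$G \times V \to G' \times V$ of affine group schemes over $R$. The
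resulting homomorphism $\phi_V : G(V) \to G'(V)$ is therefore given by
polynomials over $R$. By equivariance,
$(h \circ f_j) / (h \circ z) = \phi_V(f_j / z)$ on $V$. Applying the
linear map of Lemma \ref{lem2} to (\ref{eqn3}), we obtain
\[ \sum_{j=0}^q t_j \log \bigl( (h \circ f_j) / (h \circ z) \bigr) = 0 \]
on every such $V$, and hence on $S$. The pullback of this equation along
$\bsym{1} \times e$ is the required one.

\medskip \noindent
(4). For $q = 0$ the morphism $z = f_0$ solves (\ref{eqn3}).
\end{proof}

\begin{rem}
The average does not depend on the matrix embedding of $G$, as one sees by
applying the proof of (3) to the identity of $G$ with two embeddings. It
is also explicit: it equals $\exp(T^{n-1}(0)) \cdot f_0$, with $T$ as in
the proof of Lemma \ref{lem3}. For $q = 1$ it is
$\exp(t_1 \log(f_1 / f_0)) \cdot f_0$.
\end{rem}

\begin{rem}
Theorem \ref{thm0} is an existence statement, and we do not assert that
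our operation coincides with the one constructed in \cite{Ye}. The
consequences drawn there, including the simplicial sections of
\cite[Section 2]{Ye}, use only properties (1)--(4). They can therefore be
derived in the same way from the operation defined here.
\end{rem}

\end{document}
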